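\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ol{\overline}

\begin{document}
\title[Unextendible product bases of minimum size]{Unextendible product bases of minimum size in all local dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unextendible product basis of $\C^{d_1}\otimes\dots\otimes\C^{d_p}$ has at least $1+\sum_j(d_j-1)$ members, and a theorem of Alon and Lov\'asz says exactly when this bound is attained. We prove that one additional vector suffices in all other cases, unless every factor has dimension two, or there are only two factors and one of them has dimension two. The answer for these two families is known, so this determines the minimum size for every number of factors and all dimensions. The main step is to construct orthogonal representations of $d$-regular graphs in $\C^d$ in which any $d+1$ vectors span.
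\end{abstract}
\maketitle

\section*{Introduction}
An \emph{unextendible product basis} of $\C^{d_1}\otimes\dots\otimes\C^{d_p}$ is a set of pairwise orthogonal nonzero product vectors $v_1\otimes\dots\otimes v_p$ whose orthogonal complement contains no nonzero product vector. These sets were introduced in 1999 by Bennett, DiVincenzo, Mor, Shor, Smolin, and Terhal \cite{BDMSST} as a source of bound entangled states. We write $f(d_1,\dots,d_p)$ for the smallest size of such a set, where $p\geq2$ and all $d_j\geq 2$. Since any $d_j-1$ vectors in $\C^{d_j}$ lie in a hyperplane,
\[
f(d_1,\dots,d_p)\ \geq\ n\ :=\ 1+\sum_{j=1}^p(d_j-1).
\]

Alon and Lov\'asz \cite{AL} proved that $f=n$ except in two situations, in both of which $f>n$:
\begin{itemize}
\item[(i)] $p=2$ and one of $d_1,d_2$ equals $2$;
\item[(ii)] $n$ is odd and some $d_j$ is even.
\end{itemize}
In the first situation, $f=d_1d_2$; see \cite{BDMSST,DMSST}. The problem that remains is to find $f$ in the second, which includes about half of all dimension vectors.

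Feng \cite{Feng} settled several small cases, among them $f(2,2,3)=6$. Chen and Johnston \cite{CJ} treated the case of one dominant factor. They showed that
\begin{equation}\label{eq:CJ}
f\leq n+1\qquad\text{if}\qquad d_p-1\ \geq\ \sum_{j<p}(d_j-1)\ \geq\ 3,
\end{equation}
which completes the answer for $p=2$. They also proved $f(2,2,d)=d+3$ for $d\equiv1 \pmod 4$. Johnston \cite{J} solved the case where all factors are \emph{qubits}, that is, have dimension two. Here $f=p+1$ for odd $p$, $f=p+2$ for $p=4$ and for $p\equiv 2\pmod 4$, $f=p+3$ for $p=8$, and $f=p+4$ otherwise. In particular, $f-n$ can be as large as three.

Our main result says that this irregularity disappears as soon as one factor has dimension at least three.

\begin{Thm*}[Theorem~\ref{thm:main}]
Suppose that some $d_j$ is at least $3$, and that $d_1,d_2\geq 3$ if $p=2$. Then
\[
f(d_1,\dots,d_p)=\begin{cases} n+1&\text{if $n$ is odd and some $d_j$ is even,}\\ n&\text{otherwise.}\end{cases}
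\]
\end{Thm*}

Together with the results above, this gives every value of $f$. The new part is the upper bound $n+1$. It includes the family $(2,2,d)$ with $d\equiv3\pmod 4$, which is not covered by the theorems in \cite{CJ}.

We work in the framework of Alon and Lov\'asz, who combine the theorem of Lov\'asz, Saks, and Schrijver on orthogonal representations \cite{LSS} with Kneser's addition theorem. As in \cite{CJ}, one factor carries an extra orthogonality relation at every vector, and we relax general position by one in that factor. The difficulty is to do so when its dimension is less than half the number of vectors.

\begin{Thm*}[from Theorem~\ref{thm:reps}]
Let $4\leq d<m$. There are $2m$ nonzero vectors in $\C^d$ such that each is orthogonal to $d$ of the others and any $d+1$ of them span $\C^d$.
\end{Thm*}

Our vectors form two orbits of a cyclic group. This reduces the orthogonality relations to a few equations, which we solve near a degenerate limit where the relevant determinants have a single dominant term.

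\section{Product bases and orthogonal representations}
We keep the notation $n=1+\sum_j(d_j-1)$.

\begin{Thm}\label{thm:main}
Suppose that some $d_j$ is at least $3$, and that $d_1,d_2\geq 3$ if $p=2$. Then $f(d_1,\dots,d_p)=n+1$ if $n$ is odd and some $d_j$ is even, and $f(d_1,\dots,d_p)=n$ otherwise.
\end{Thm}

The proof is completed in Section~\ref{sec:end}. We first translate the upper bound into a statement about graphs.

\begin{Def}
A \emph{representation} of a graph in $\C^d$ assigns a nonzero vector to each vertex, so that adjacent vertices receive orthogonal vectors. It is in \emph{general position} if the vectors at any $d$ vertices span $\C^d$, and in \emph{almost general position} if the vectors at any $d+1$ vertices span $\C^d$.

A \emph{biclique} is a pair $(A,B)$ of disjoint nonempty sets of vertices with every vertex of $A$ adjacent to every vertex of $B$. A graph is \emph{$k$-thin} if $|A|+|B|\leq k+1$ for all its bicliques.
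\end{Def}

A graph on $N\geq k+2$ vertices is $k$-thin exactly when its complement is $(N-k-1)$-connected. The theorem of Lov\'asz, Saks, and Schrijver therefore takes the following form.

\begin{Thm}[\cite{LSS}]\label{thm:LSS}
Every $k$-thin graph on at least $k+2$ vertices has a representation in general position in $\R^{k+1}$.
\end{Thm}

\begin{Lem}\label{lem:assemble}
Suppose that graphs $G_1,\dots,G_p$ on a common set of $n+1$ vertices cover all edges of the complete graph. If $G_j$ is $(d_j-1)$-thin for $j<p$, and $G_p$ has a representation in almost general position in $\C^{d_p}$, then $f(d_1,\dots,d_p)\leq n+1$.
\end{Lem}

\begin{proof}
For $j<p$, represent $G_j$ in general position in $\C^{d_j}$ by Theorem~\ref{thm:LSS}. At each vertex, take the tensor product of its $p$ vectors. These $n+1$ products are pairwise orthogonal. A nonzero vector in the $j$th factor is orthogonal to the vectors of at most $d_j-1$ vertices if $j<p$, and of at most $d_p$ vertices if $j=p$. So a nonzero product vector is orthogonal to at most $n$ of our products.
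\end{proof}

\section{Representations in almost general position}
Fix an integer $m$ and let $\omega=e^{2\pi \sqrt{-1}/m}$. An \emph{interval} in $\Z_m$ is a set of consecutive residues. Given $T_0,T_1\subset\Z_m\setminus\{0\}$, both closed under negation, and $C\subset \Z_m$, we define a graph $G(T_0,T_1,C)$. It has two \emph{layers} of vertices, $\{u_i\}$ and $\{w_i\}$, indexed by $\Z_m$, and the edges
\[
u_iu_j\ \ (j-i\in T_0),\qquad w_iw_j\ \ (j-i\in T_1),\qquad u_iw_j\ \ (j-i\in C).
\]
For odd $m$ and $1\leq e\leq (m-1)/2$, put
\[
E_e=\Bigl\{\pm\frac{m-2e+1}{2}\Bigr\},\qquad \kappa_e=2\cos\frac{(2e-1)\pi}{m}.
\]
The pairs $E_e$ partition $\Z_m\setminus\{0\}$, and the roots of $z^2+\kappa_ez+1$ are the $\omega^t$ with $t\in E_e$.

\begin{Thm}\label{thm:reps}
Let $2\leq d<m$, let $T_0,T_1,r$ be given by a row of Table~\ref{tab}, and let $C=\{0,\dots,d-r-1\}$. Then the $d$-regular graph $G(T_0,T_1,C)$ has a representation in almost general position in $\C^d$.
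\end{Thm}

\begin{table}[h]
\begin{tabular}{c|l|c|c|c}
Case& Range & $T_0$&$T_1$&$r$\\ \hline
(a)& $m$ even, $d\neq3$ & $\{m/2\}$&$\{m/2\}$&1\\
(b)& $m$ odd, $d\geq6$ & $E_1$&$E_1$&2\\
(c)& $m$ odd, $d=5$ & $E_1\cup E_2$&$E_1\cup E_2$&4\\
(d)& $m\geq7$ odd, $d=4$ & $E_2$&$E_2$&2\\
(e)& $m$ odd, $d=3$; or $(m,d)=(5,4)$ & $E_1$&$E_2$&2
\end{tabular}
\medskip
\caption{The graphs of Theorem~\ref{thm:reps}.}\label{tab}
\end{table}

Shifting the indices of one layer translates $C$, so any interval of the right length will do. We look for three polynomials $a,b,c$ of degree $d-1$ whose coefficients satisfy
\begin{equation}\label{eq:abc}
a_s>0,\qquad b_s>0,\qquad |c_s|^2=a_sb_s\qquad(0\leq s<d).
\end{equation}
Put $\lambda_s=c_s/a_s$ and assign to the vertices the vectors
\[
u_i=\bigl(\sqrt{a_s}\,\omega^{is}\bigr)_{0\leq s<d},\qquad w_i=\bigl(\lambda_s\sqrt{a_s}\,\omega^{is}\bigr)_{0\leq s<d}.
\]
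With the inner product linear in its second argument, we have
\[
\langle u_i,u_j\rangle=a(\omega^{j-i}),\qquad\langle w_i,w_j\rangle=b(\omega^{j-i}),\qquad\langle u_i,w_j\rangle=c(\omega^{j-i}).
\]
So we obtain a representation if $a$, $b$, and $c$ vanish at $\omega^t$ for $t$ in $T_0$, $T_1$, and $C$, respectively.

Linear dependence among these vectors depends only on $\lambda$. For any $\lambda\in(\C^*)^d$, consider the two layers of vectors $(\omega^{is})_s$ and $(\lambda_s\omega^{is})_s$. We call $\lambda$ \emph{good} if any $d+1$ of these $2m$ vectors span $\C^d$. Any $d$ vectors from one layer form a basis, by Vandermonde's determinant. A linear form corresponds to a polynomial $g=\sum_{s<d} g_sz^s$. Its values on the two layers are $g(\omega^i)$ and $(\lambda* g)(\omega^i)$, where $\lambda*g=\sum_s\lambda_sg_sz^s$.

Suppose that $\lambda$ runs through a sequence. We say that $\alpha\in\{1,\dots,d-1\}$ is a \emph{gap} if $\lambda_s/\lambda_t\to0$ whenever $s<\alpha\leq t$. We also count $0$ and $d$ as gaps.

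\begin{Lem}\label{lem:gap}
If $\alpha$ or $\alpha-1$ is a gap, then eventually any $\alpha$ vectors of the first layer and any $d+1-\alpha$ vectors of the second layer together span $\C^d$. In particular, if one of every two consecutive integers in $\{0,\dots,d\}$ is a gap, then $\lambda$ is eventually good.
\end{Lem}

\begin{proof}
Discard one vector, so that $\beta$ vectors of the first layer and $d-\beta$ of the second remain, where $\beta$ is a gap. The Laplace expansion of their determinant is a linear combination, with constant coefficients, of the monomials $\prod_{s\in S}\lambda_s$ with $|S|=d-\beta$. The monomial for $S=\{\beta,\dots,d-1\}$ dominates all others. Up to a root of unity, its coefficient is a product of two nonzero Vandermonde determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reps} in cases \textup{(a)} and \textup{(b)}]
For $d=2$, take $a=b=1+z$ and $c=1-z$. Any three vectors include two from one layer, so they span.

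Now let $d>2$, so that $d\geq 2r+2$. Put $P=z+1$ in case (a) and $P=z^2+\kappa_1z+1$ in case (b). The coefficients $P_0,\dots,P_r$ are positive. Let $\gamma=\prod_{t\in C}(z-\omega^t)$. Up to roots of unity, its coefficients $\gamma_s$ are Gaussian binomial coefficients evaluated at $\omega$, and they are nonzero because $|C|<m$. In case (a), take $c=\gamma$. In case (b), take $c=(z+\zeta)\gamma$, where $\zeta\in\C$ will have to avoid finitely many values. To begin with, we require all $c_s$ to be nonzero.

Put $H=d-1-2r\geq1$ and $h_s=\min\{\max\{s-r,0\},H\}$. For $\varepsilon>0$ and positive unknowns $x_s$, set
\[
a_s=\varepsilon^{h_s}x_s,\qquad b_s=\varepsilon^{-h_s}|c_s|^2/x_s .
\]
Then \eqref{eq:abc} holds. It remains to solve the $2r$ real equations
\[
\sum_s\varepsilon^{h_s}x_sz^s\equiv0,\qquad \sum_s\varepsilon^{H-h_s}\frac{|c_s|^2}{x_s}z^s\equiv 0\pmod P.
\]
At $\varepsilon=0$, the first congruence involves only the first $r+1$ unknowns, and the second only the last $r+1$. These two groups are disjoint. A positive solution is given by $x_s=P_s$ in the first group, $|c_s|^2/x_s=P_{s-(d-1-r)}$ in the last, and $x_s=1$ in between. Any $r$ consecutive powers of $z$ form a basis modulo $P$, so the Jacobian with respect to the first $r$ and the last $r$ unknowns is invertible. By the implicit function theorem, this solution continues to all small $\varepsilon>0$.

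As $\varepsilon\to0$, the entry $\lambda_s$ has exact order $\varepsilon^{-h_s}$. So $r+1,\dots,d-1-r$ are gaps. In case (a), Lemma~\ref{lem:gap} shows that $\lambda$ is eventually good. In case (b), it leaves only the sets of $d-1$ vectors from one layer and two from the other. Suppose that one such set fails to span along a sequence $\varepsilon\to0$. Let $g$ be the monic polynomial whose roots are the $\omega^i$ indexing its $d-1$ vectors in the same layer. There are finitely many possible $g$.

If that layer is the first, then $\lambda*g$ vanishes at two distinct $m$th roots of unity. So does
\[
\lim_{\varepsilon\to0}\varepsilon^H(\lambda*g)=z^{d-3}\Bigl(\frac{g_{d-3}}{\ol{c_{d-3}}}+\frac{\kappa_1g_{d-2}}{\ol{c_{d-2}}}z+z^2\Bigr).
\]
Hence $g_{d-3}/\ol{c_{d-3}}$ is a power of $\omega$. Since $c_{d-3}=\gamma_{d-4}+\zeta\gamma_{d-3}$, this happens for only finitely many $\zeta$.

If that layer is the second, then two distinct $m$th roots of unity are zeros of
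\[
\lim_{\varepsilon\to0}\ \sum_s\lambda_s^{-1}g_sz^s=\frac{g_0}{c_0}+\frac{\kappa_1g_1}{c_1}z+\frac{g_2}{c_2}z^2 .
\]
As $g_0\neq0$, we get $c_2/c_0=\omega^tg_2/g_0$ for some $t$. But $c_2/c_0=(\gamma_1+\zeta\gamma_2)/(\zeta\gamma_0)$ is a nonconstant function of $\zeta$, so again only finitely many $\zeta$ occur. For every other $\zeta$, the vector $\lambda$ is good for small $\varepsilon$.
\end{proof}

In dimensions four and five, the two groups of unknowns would overlap. We reach a suitable limit through complex solutions instead.

\begin{proof}[Proof of Theorem~\ref{thm:reps} in cases \textup{(c)} and \textup{(d)}]
Here $m\geq7$, so $0<\kappa_2<\kappa_1<2$. In both cases, we define $\lambda$ as a rational function on a curve
\[
\Gamma=\{(x,y)\in(\C^*)^2:\ y+y^{-1}=A(x+x^{-1})+B\},\qquad A\neq0.
\]

In case (c), put $\sigma=\kappa_1+\kappa_2$ and $\tau=2+\kappa_1\kappa_2$. Take
\begin{gather*}
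a=b=(z^2+\kappa_1z+1)(z^2+\kappa_2z+1)=1+\sigma z+\tau z^2+\sigma z^3+z^4,\\
\lambda=(x^{-1},\,y,\,1,\,y^{-1},\,x),\qquad c=\lambda*a.
\end{gather*}
The curve $\Gamma$ is defined by $c(1)=x+x^{-1}+\sigma(y+y^{-1})+\tau=0$. We call a point of $\Gamma$ \emph{admissible} if $|x|=|y|=1$. For $x=-1$, we have $y+y^{-1}=-\kappa_1\kappa_2/\sigma\in(-2,2)$. So both points above $x$ are admissible for all $x$ on the unit circle near $-1$.

In case (d), take
\begin{gather*}
a=(z^2+\kappa_2z+1)(z+x),\qquad b=(z^2+\kappa_2z+1)(z+x^{-1}),\\
c=(z^2+\kappa_1z+1)(z+y),\qquad
\lambda=\Bigl(\frac yx,\ \frac{1+\kappa_1y}{1+\kappa_2x},\ \frac{\kappa_1+y}{\kappa_2+x},\ 1\Bigr).
\end{gather*}
Note that $E_1$ is an interval of length two. The curve $\Gamma$ is defined by
\begin{equation}\label{eq:curve}
1+\kappa_1^2+\kappa_1(y+y^{-1})=1+\kappa_2^2+\kappa_2(x+x^{-1}),
\end{equation}
and a point is \emph{admissible} if $x>0$ and $|y|=1$. At such a point, the condition $|c_s|^2=a_sb_s$ is automatic for $s=0,3$ and is \eqref{eq:curve} for $s=1,2$. For $x=1$, the right side of \eqref{eq:curve} lies strictly between $(\kappa_1-1)^2$ and $(\kappa_1+1)^2$. So both points above $x$ are admissible for all real $x$ near $1$.

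In both cases, admissible points satisfy \eqref{eq:abc} and give representations. We need one at which $\lambda$ is good. The curve has a branch on which $x\to\infty$ and $y\sim 1/(Ax)$. Along this branch, the entries of $\lambda$ have orders
\[
(x^{-1},x^{-1},1,x,x)\ \text{ in case (c)},\qquad (x^{-2},x^{-1},x^{-1},1)\ \text{ in case (d)}.
\]
By Lemma~\ref{lem:gap}, $\lambda$ is good at infinitely many points of $\Gamma$. Being good is a Zariski open condition, so it holds at all but finitely many points of some irreducible component of $\Gamma$. This component has a point above all but finitely many $x$. It therefore contains infinitely many admissible points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reps} in case \textup{(e)}]
First let $d=3$ and $m\geq7$. Choose $y$ with $|y|=1$ and $y+\ol y=-\sqrt{\kappa_1\kappa_2}$, and take
\[
a=1+\kappa_1z+z^2,\qquad b=1+\kappa_2z+z^2,\qquad c=y+\sqrt{\kappa_1\kappa_2}\,z+\ol yz^2.
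\]
Four vectors that do not span must consist of two from each layer. Then there is a quadratic $g$ such that all roots of $g$ and of $\lambda*g$ are powers of $\omega$. Comparing the products of the roots shows that $y^2$ is a power of $\omega$. Thus $\kappa_1\kappa_2=4\cos^2(t\pi/m)$ for an integer $t$. This is impossible, because
\[
4\cos^2\frac{3\pi}m\ <\ \kappa_1\kappa_2\ =\ 4\cos^2\frac{2\pi}m-4\sin^2\frac\pi m\ <\ 4\cos^2\frac{2\pi}m .
\]

For $(m,d)=(5,3)$, the graph is the Petersen graph, and we list the vectors directly:
\begin{align*}
u_0,\dots,u_4&=(0,1,-2),\ (2,-1,0),\ (-2,2,1),\ (1,2,1),\ (1,2,-2),\\
w_0,\dots,w_4&=(1,0,0),\ (0,0,1),\ (1,1,0),\ (1,-1,1),\ (0,1,1).
\end{align*}
No two are parallel, and each is orthogonal to its three neighbors only. Any four vertices include two that are not adjacent, and these have a common neighbor $v$. If the four vectors were in a plane, that plane would be $v^\perp$, which contains just three of the ten.

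For $(m,d)=(5,4)$, let $\varphi=(1+\sqrt5)/2$ and take
\[
a=1+\varphi^2(z+z^2)+z^3,\quad b=1+\varphi^{-2}(z+z^2)+z^3,\quad c=(1-z)(1-\omega^{-2}z^2).
\]
Then $a=(z+1)(z^2+\kappa_1z+1)$ and $b=(z+1)(z^2+\kappa_2z+1)$, and \eqref{eq:abc} holds. It suffices to show that no hyperplane contains three vectors of one layer and one of the other. Up to scaling, the cubic vanishing at the fifth roots of unity other than $\omega^i$ and $\omega^j$ has coefficients $g_s=\omega^{-i(s+1)}-\omega^{-j(s+1)}$. It satisfies
\[
\omega^t(\lambda*g)(\omega^t)=L_{t-i}-L_{t-j},\qquad\text{where } L_t=\sum_s\lambda_s\omega^{t(s+1)}.
\]
So we need the five numbers $L_t$ to be distinct, and likewise for $(\lambda_s^{-1})_s$ in place of $\lambda$. With $\mu=\varphi^{-2}$, we find
\[
\omega L_t=2\cos\frac{2\pi(t+1)}5-2\mu\cos\frac{2\pi(2t+1)}5 .
\]
To two decimals, the values are $0.38,\,-1,\,-2.38,\,1.24,\,1.76$. Inverting $\lambda$ replaces $\mu$ by $\varphi^2$, up to complex conjugation and reordering. The values are then $-1,\,2.62,\,-6.85,\,4.85,\,0.38$.
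\end{proof}

\section{Decomposing the complementary graph}
We now distribute the remaining edges among the other factors. The first lemma is a variant of an argument in \cite{AL}.

\begin{Lem}\label{lem:kneser}
Let $S\subsetneq\Z_m$. Assume that $m$ is prime, or that $\Z_m\setminus S$ contains an interval comprising more than half of its elements. If $A,B\subset\Z_m$ are nonempty and $B-A\subset S$, then $|A|+|B|\leq|S|+1$.
\end{Lem}

\begin{proof}
Let $K$ be the stabilizer of $B-A$ under translation. Kneser's theorem \cite{Kneser} states that $|A|+|B|\leq|B-A|+|K|$. This proves the claim if $K$ is trivial, and in particular if $m$ is prime. Otherwise, let $t$ be the length of the given interval, so that $m-|S|\leq 2t-1$. The interval misses every coset of $K$ inside $B-A$, so its elements lie in distinct cosets. Hence $|B-A|\leq m-t|K|$, and
\[
|A|+|B|\ \leq\ m-(t-1)|K|\ \leq\ m-2t+2\ \leq\ |S|+1.\qedhere
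\]
\end{proof}

\begin{Lem}\label{lem:glue}
Let $G$ be a graph on the two layers that induces a $\rho$-thin graph on each. Suppose that $u_iw_j$ is an edge exactly when $j-i$ lies in an interval $I$ of length $\ell<m$. Then $G$ is $(\rho+\ell)$-thin under either of the following conditions:
\begin{itemize}
\item[(i)] $\rho\neq\ell$;
\item[(ii)] $1\leq\rho=\ell<m/2$ and $G=G(S_0,S_1,I)$, where $|S_0|=\rho$ and $S_0$ is not an interval.
\end{itemize}
\end{Lem}

\begin{proof}
Let $(A,B)$ be a biclique, and let $A_0,A_1,B_0,B_1\subset\Z_m$ index its parts in the two layers. If $A_i$ and $B_j$ are nonempty, then $|A_i|+|B_j|$ is at most $\rho+1$ for $i=j$. It is at most $\ell+1$ for $i\neq j$, by Lemma~\ref{lem:kneser}.

Suppose that one part is empty, say $B_1$. If $A$ also lies in one layer, we are done. Otherwise $|A|+2|B|\leq\rho+\ell+2$, which is enough.

If no part is empty, then $|A|+|B|\leq2\min\{\rho,\ell\}+2$. This proves the claim under (i). Under (ii), the claim can fail only if all four inequalities are equalities. Since $\ell<m/2$, the inclusion $B_1-A_0\subset I$ lifts to an inclusion of sets of integers. The diameters of the lifts of $A_0$ and $B_1$ then sum to at most $\ell-1=|A_0|+|B_1|-2$. So $A_0$ is an interval, and the same argument applies to $B_0$. But then $B_0-A_0$ is an interval of length $\rho$ inside $S_0$, contrary to (ii).
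\end{proof}

For the rest of this section, assume that $n+1=2m$, that some $d_j$ is even, that some $d_j$ is at least $3$, and that all $d_j$ are less than $m$. We will reorder the factors and apply Theorem~\ref{thm:reps} with $d=d_p$. Writing $k_j=d_j-1$ for $j<p$, we have
\begin{equation}\label{eq:k}
1\leq k_j\leq m-2,\qquad \sum_{j<p}k_j=2m-1-d.
\end{equation}
By Lemma~\ref{lem:assemble}, it suffices to cover the complement of $G(T_0,T_1,C)$ by $k_j$-thin graphs $G_j$. This complement has degree $m-1-r$ within each layer. Its edges between the layers are given by the interval $\Z_m\setminus C$, of length $m-d+r$.

\begin{Prop}\label{prop:even}
Under these assumptions, $f\leq n+1$ if $m$ is even.
\end{Prop}

\begin{proof}
Choose $d$ to be one of the even dimensions and use case (a). The sum in \eqref{eq:k} is odd, so we may assume that $k_1$ is odd. Then $k_1\leq m-3$. We want integers $0\leq\rho_j\leq k_j$ with sum $m-2$ and with $\rho_j\neq k_j/2$ for all $j$.

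A given total can be distributed greedily among $\rho_2,\rho_3,\dots$, each receiving as much as possible in turn. Two totals for which this produces some $\rho_j=k_j/2$ differ by at least two. The totals $m-2-k_1$ and $m-1-k_1$ are positive and at most $\sum_{1<j<p}k_j$. We use the first, with $\rho_1=k_1$, if it works. Otherwise we use the second, with $\rho_1=k_1-1$.

Suppose that at least two $\rho_j$ are positive. Consider the dimension vector consisting of a $2$ and the numbers $\rho_j+1$ with $\rho_j>0$. It has at least three entries and $m$ is even, so it admits an unextendible product basis of size $m$ by the theorem of Alon and Lov\'asz. In each factor, the $m$ vectors of this basis are in general position. Otherwise a hyperplane in that factor would contain as many vectors as its dimension, and hyperplanes in the other factors could account for all remaining members. The orthogonality graphs of the factors are therefore $1$-thin and $\rho_j$-thin, respectively. They cover $K_m$, so counting degrees shows that the first is a perfect matching. Label the vertices by $\Z_m$ so that it matches $i$ with $i+m/2$.

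Let $G_j$ have a copy of the $\rho_j$-thin graph on each layer, or no edges there if $\rho_j=0$. For the edges between the layers, cut $\Z_m\setminus C$ into intervals of lengths $k_j-\rho_j$. Then $G_j$ is $k_j$-thin by Lemma~\ref{lem:glue}(i).

If only one $\rho_j$ is positive, then $k_1=1$, $\rho_2=k_2=m-2$, and the first total failed. So $m-3=k_2/2$, which gives $m=4$ and $d=2$. Here we take for $G_1$ the matching $u_1u_2,\,u_3u_0,\,w_1w_2,\,w_3w_0$, and for $G_2$ the cycle $u_0u_1w_0w_1u_2u_3w_2w_3$. The remaining edges form the $8$-cycle $G(\emptyset,\emptyset,\{1,2\})$, which we use as one $2$-thin graph or as two matchings.
\end{proof}

\begin{Prop}\label{prop:odd}
Under the same assumptions, $f\leq n+1$ if $m$ is odd.
\end{Prop}

\begin{proof}
Let $d$ be the smallest of the dimensions that are at least $4$, or let $d=3$ if there is none. One of the cases (b)--(e) applies. Put $R=m-1-r$ and $F=m-d+r$, and let $q$ be the number of qubits.

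Suppose first that we are in case (e) and all other factors are qubits. The complement of $G(T_0,T_1,C)$ is regular of degree $2m-4$ or $2m-5$, and this degree is at least $m$. Chetwynd and Hilton \cite{CH} proved that every such graph on $2m$ vertices is a disjoint union of perfect matchings. This settles that situation, and we exclude it from now on.

\smallskip
\emph{Distributing the edges.} On each layer, list the $R/2$ unused pairs $E_e$ in order of increasing $e$. We hand out consecutive blocks of these lists greedily. Each factor with $k_j\geq2$ in turn receives up to $\lfloor k_j/2\rfloor$ pairs. Then, if $q>0$, the qubits jointly receive up to $\lfloor (q-1)/2\rfloor$ pairs.

We check that this exhausts the lists. Let $\nu$ be the number of odd $k_j\geq3$. By \eqref{eq:k}, twice the total capacity is at least $R+F-\nu-2$. Since $R$ is even, it suffices to show $F\geq\nu+1$. This holds for $\nu\leq2$, because $F\geq m-d+2\geq 3$. For $\nu\geq3$, the choice of $d$ gives $2m-1-d\geq\nu(d-1)$. Hence $2F\geq(\nu-1)(d-1)+4\geq2\nu+2$.

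We make one adjustment. In case (d) with $m\geq9$, if the first factor with $k_j\geq 2$ would receive the whole list, we pass its last pair to the next recipient. This is possible because the other $k_j$ sum to at least $m-3\geq6$.

Let $\rho_j$ be twice the number of pairs given to factor $j$, and define $\rho_0$ in the same way for the qubits. Cut $\Z_m\setminus C$ into intervals of lengths $\ell_j=k_j-\rho_j$ and $\ell_0=q-\rho_0$. Each recipient now has a graph of the form $G(S_0,S_1,I)$.

\smallskip
\emph{Factors with $k_j\geq2$.} The complement of a block $E_e\cup E_{e+1}\cup\dots\cup E_{e'}$ consists of two intervals, of lengths $2(e-1)$ and $m-2e'$. These lengths have different parity, so Lemma~\ref{lem:kneser} applies. In case (e), we have $k_j\leq3$, so each nonempty block is a single pair. The only other possible block is $E_1\cup E_3\cup\dots\cup E_{e'}$, in case (d). Its complement consists of $E_2$ and an interval of length $m-2e'$. By our adjustment, this length is at least three unless $m=7$, so the lemma applies again. Thus $G_j$ is $\rho_j$-thin on both layers.

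If $S_0$ is a nonempty interval, then it equals $E_1\cup E_2\cup\dots\cup E_e$ for some $e\geq 1$. By Table~\ref{tab}, this requires case (d) and $S_0=E_1$. Then factor $j$ is the first recipient and has only one pair, which forces $k_j\leq3$ and $\ell_j\neq\rho_j$. Also, $\ell_j=\rho_j$ implies $\ell_j<m/2$, by \eqref{eq:k}. So Lemma~\ref{lem:glue} shows in all cases that $G_j$ is $k_j$-thin.

\smallskip
\emph{The qubits.} Their graph has $S_0=S_1$. Indeed, the two lists differ only in case (e), and there only in the first entry, which went to another factor. We split this graph into perfect matchings by the argument of Stern and Lenz \cite{SL}. Each element of $I$ gives a perfect matching between the layers, so we may assume $\rho_0>0$. Then $\ell_0\geq1$, and we pick $t\in I$. By Vizing's theorem, the $\rho_0$-regular graph on the first layer has a proper edge coloring with $\rho_0+1$ colors. Copy it to the second layer along $u_i\mapsto w_{i+t}$, and give the edge $u_iw_{i+t}$ the color that is missing at both ends. The color classes and the other elements of $I$ give $q$ perfect matchings, one for each qubit.
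\end{proof}

\section{Two qubits and the proof of the main theorem}\label{sec:end}
One family is covered neither by the previous section nor by the earlier results. We treat it by subdividing an edge of a cubic graph.

\begin{Prop}\label{prop:22d}
If $d\geq7$ and $d\equiv3\pmod4$, then $f(2,2,d)\leq d+3$.
\end{Prop}

\begin{proof}
Write $d+1=4k$, and let $\Pi$ be the prism over a cycle of length $2k$. This cubic graph is $3$-connected. Its edges split into $k$ disjoint $4$-cycles and a perfect matching $M$. By Theorem~\ref{thm:LSS}, the complement of $\Pi$ has a representation in general position in $\R^{4k-3}$. Let $X$ be its Gram matrix. The kernel of $X$ has dimension three. By general position, any three of the coordinate functions $z_i$ are linearly independent on this kernel.

Fix an edge $xy\in M$. We have $X_{xy}\neq0$, since otherwise the vector at $x$ would be orthogonal to $4k-3$ others. After rescaling that vector, $X_{xy}=-1$. Replace the edge $xy$ by a path $x\,x'y'y$ through two new vertices. For $0<\alpha<\beta<1$, consider the quadratic form
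\[
z^TXz-(z_x-z_y)^2+\frac{(z_x-z_{x'})^2}{\alpha}+\frac{(z_{x'}-z_{y'})^2}{\beta-\alpha}+\frac{(z_{y'}-z_y)^2}{1-\beta}
\]
in $d+3$ variables. It is positive semidefinite by the Cauchy--Schwarz inequality. Its kernel $K$ consists of the vectors in $\ker X$, extended by
\[
z_{x'}=(1-\alpha)z_x+\alpha z_y,\qquad z_{y'}=(1-\beta)z_x+\beta z_y .
\]
So its matrix is the Gram matrix of $d+3$ vectors $v_i$ spanning $\R^d$. They are nonzero, since $K$ contains no coordinate vector. The monomial $z_xz_y$ has cancelled, so $v_i\perp v_j$ whenever $i\neq j$ are not adjacent in the subdivided graph.

Any two coordinate functions are independent on $K$. If $i,j$ are opposite vertices of one of our $4$-cycles, then $\{i,j\}\neq\{x,y\}$. So $z_x$ and $z_y$ do not both lie in the span of $z_i$ and $z_j$. For generic $\alpha$ and $\beta$, it follows that $z_i,z_j,z_t$ are independent on $K$ for every such pair and every third vertex $t$.

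We use the $v_i$ in the third factor. In the first factor, we alternate the two vectors of an orthonormal basis of $\C^2$ along each $4$-cycle and along the edge $x'y'$. In the second, we put an orthonormal basis on each edge of the matching $(M\setminus\{xy\})\cup\{xx',y'y\}$. We choose these bases so that vectors from different bases are never parallel. The resulting $d+3$ product vectors are pairwise orthogonal.

Suppose that $\xi_1\otimes\xi_2\otimes\xi_3$ is orthogonal to all of them, with $\xi_1,\xi_2\neq0$. Let $S$ be the set of vertices at which orthogonality holds in one of the first two factors. Then $|S|\leq2$, or $S$ consists of an opposite pair and one more vertex. So the $z_i$ with $i\in S$ are independent on $K$. The linear form $\sum_i\langle\xi_3,v_i\rangle z_i$ vanishes on $K$ and involves only these coordinates. Hence all its coefficients are zero, and $\xi_3=0$.
\end{proof}

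\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the theorem of Alon and Lov\'asz, we only need to prove $f\leq n+1$ when $n=2m-1$ is odd and some $d_j$ is even. If all $d_j$ are less than $m$, this is Proposition~\ref{prop:even} or~\ref{prop:odd}.

Otherwise, we may assume $d_p\geq m$. Then $k=\sum_{j<p}(d_j-1)=2m-1-d_p$ is at most $d_p-1$. For $k\geq3$, the bound is the theorem \eqref{eq:CJ} of Chen and Johnston. The value $k=1$ is excluded by hypothesis. If $k=2$, then $d_p$ is odd. Since some dimension is even, the dimensions are $(2,2,d_p)$. The bound $f\leq d_p+3=n+1$ holds by \cite{Feng} for $d_p=3$, by \cite{CJ} for $d_p\equiv1\pmod4$, and by Proposition~\ref{prop:22d} in the remaining cases.
\end{proof}

\begin{Exm}
For $p\geq2$ factors of the same dimension $d\geq3$, the minimum size is $p(d-1)+2$ if $p$ and $d$ are both even, and $p(d-1)+1$ otherwise. For instance, $f(4,4,4,4)=14$. Here $m=7$, and case (d) represents $G(\{\pm2\},\{\pm2\},\{0,1\})$ in almost general position in $\C^4$. The other three factors receive the $3$-thin graphs
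\[
G(\{\pm3\},\{\pm3\},\{2\}),\qquad G(\{\pm1\},\{\pm1\},\{3\}),\qquad G(\emptyset,\emptyset,\{4,5,6\}).
\]
A nonzero product vector is orthogonal to at most $4+3+3+3=13$ of the fourteen members.
\end{Exm}

\end{document}
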